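\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{High powers of the Laplacian and the Kulkarni--Pinkall metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential size, as $s\to\infty$, of the diagonal of the Green function of $\Ds$ in an arbitrary open set of finite measure. After normalization, its $2s$-th root converges uniformly to the radius function of the Kulkarni--Pinkall metric. On every open stratum of this metric we also find the off-diagonal behaviour, which is that of Boggio's kernel in the corresponding inscribed ball. As an application, eigenfunctions and torsion functions concentrate at the centres of the largest inscribed balls. We identify their limit profile when there is only one such ball and its contact points surround the centre. No regularity or convexity is assumed.
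\end{abstract}

\section{Introduction}

For $s>0$, let $\Ds$ be the operator with symbol $|\xi|^{2s}$. Integer values of $s$ give the polyharmonic operators. Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a nonempty open set of finite measure. The Dirichlet problem is posed in the closure $H^s_0(\Omega)$ of $C^\infty_c(\Omega)$ in $H^s(\R^n)$, with energy
\[
[u]_s^2:=\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2\,d\xi .
\]
If $s>n/2$, the Green function $G_s$ is the reproducing kernel of this space. Its diagonal
\begin{equation}\label{extremal}
G_s(x,x)=\max\big\{u(x)^2\::\:u\in H^s_0(\Omega),\ [u]_s=1\big\}
\end{equation}
is the best constant in the pointwise Sobolev inequality at $x$.

Little is known about how this constant depends on the order. Let $d(x)$ be the distance from $x$ to $\partial\Omega$. Test functions in the ball $B_{d(x)}(x)$, and Taylor's formula at a nearest boundary point, show that all limit points of
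\[
\frac{2s}{e}\,G_s(x,x)^{1/(2s)}\qquad\text{as }s\to\infty
\]
lie between $d(x)$ and $2d(x)$. This leaves a factor $4^s$ in $G_s$ undecided, and there is no maximum principle with which to close the gap.

We prove that the limit always exists and we identify it. For a ball $B=B_R(c)$ and for $x\in\Omega$, put
\[
\rho_B(x):=\frac{R^2-|x-c|^2}{R},\qquad \rho(x):=\sup\big\{\rho_B(x)\::\:x\in B\subset\Omega\big\}.
\]
Then $2|dx|/\rho_B$ is the hyperbolic metric of $B$, and $2|dx|/\rho$ is the M\"obius invariant metric of Kulkarni and Pinkall \cite{KP}. In the plane it is Thurston's projective metric, see \cite{KT}.

\begin{theorem}\label{thm:diag}
There is $C=C(n)$ such that, for all $s\ge n/2+4$ and $x\in\Omega$,
\begin{equation}\label{twosided}
\frac1C\le|\Omega|\Big(\frac{2s}{e\rho(x)}\Big)^{2s}G_s(x,x)\le C\Big(\frac{s\,|\Omega|^{1/n}}{\rho(x)}\Big)^{n+8}.
\end{equation}
In particular, uniformly for $x\in\Omega$,
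\[
\frac{2s}{e}\,G_s(x,x)^{1/(2s)}=\rho(x)+O\Big(\frac{\log s}{s}\Big)\qquad\text{as }s\to\infty .
\]
\end{theorem}

Thus, up to a power of $s$, one loses nothing in \eqref{extremal} by using only functions supported in a single inscribed ball. The points served by a given ball $B=B_R(c)\subset\Omega$ form its \emph{stratum}
\begin{equation}\label{stratum}
S_B:=\Big\{x\in B\::\:c+\frac{2R^2(x-c)}{R^2+|x-c|^2}\in\conv(\partial B\setminus\Omega)\Big\}.
\end{equation}
This is the hyperbolic convex hull of the points where $B$ touches $\partial\Omega$. The strata cover $\Omega$, and $\rho=\rho_B$ on $S_B$. For example, the stratum of the inscribed disc of a triangle is bounded by three circular arcs joining the points of tangency. Inside a stratum with interior points we can leave the diagonal.

\begin{theorem}\label{thm:off}
Let $B\subset\Omega$ be a ball whose stratum has nonempty interior $P$. Then, for every $x\in P$,
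\[
\Big(\frac{2s}{e}\Big)^{2}\,|G_s(x,\cdot)|^{1/s}\longrightarrow\rho_B(x)\,\rho_B(\cdot)\qquad\text{in measure on $P$, as }s\to\infty .
\]
\end{theorem}

The earlier results closest to ours are the following.
\begin{enumerate}[label=\it\roman*)]
\item In a ball, $G_s$ is given by Boggio's formula \cite{Boggio}, extended to real $s$ in \cite{DG,AJS1}. In that case both theorems can be read off from the formula.
\item On an interval, the constant \eqref{extremal} was computed by Kalyabin \cite{Kal}. B\"ottcher and Widom \cite{BW} analysed the Green kernel of large integer order and deduced the asymptotics of the first eigenvalue.
\item Buoso and Freitas \cite{BF} study polyharmonic eigenvalues of large order in higher dimensions. They obtain an expansion of the first eigenvalue of the ball and the order of growth in general domains.
\item For a fixed integer order, pointwise bounds are known in smooth domains \cite{DS} and in arbitrary ones \cite{MM}. Their constants depend on the order in an unspecified way.
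\end{enumerate}
We know of no earlier determination of these limits in a bounded domain of dimension $n\ge2$ other than a ball, nor of an earlier link between $G_s$ and the metric of \cite{KP}.

We apply the estimates to the shape of solutions. Let $r$ be the inradius of $\Omega$. Fix $k\in\mathbb N$ and let $\varphi_s$ be any $L^2$-normalized eigenfunction for the $k$-th Dirichlet eigenvalue of $\Ds$. Let $v_s\in H^s_0(\Omega)$ be the torsion function, that is, the weak solution of $\Ds v_s=1$ in $\Omega$.

\begin{theorem}\label{thm:shape}
\begin{enumerate}[label=\it\roman*)]
\item There is $C=C(\Omega,k)$ such that, for all $s\ge n/2+4$ and $x\in\Omega$,
\[
|\varphi_s(x)|+\Big(\frac{2s}{er}\Big)^{2s}|v_s(x)|\le s^C\Big(\frac{\rho(x)}{r}\Big)^{s-n/2-4}.
\]
The right-hand side is exponentially small outside any neighbourhood of the set of centres of the balls of radius $r$ contained in $\Omega$.
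\item Suppose that $\Omega$ contains only one ball $B=B_r(c)$ of radius $r$, and that $c$ is an interior point of $\conv(\partial B\setminus\Omega)$. Then both $|\varphi_s|^{1/s}$ and $(2s/(er))^2|v_s|^{1/s}$ converge to $1-|x-c|^2/r^2$ in measure on the interior of $S_B$.
\end{enumerate}
\end{theorem}

Part \textit{ii)} covers, for instance, all simplices and all regular polygons. Ellipsoids show that the assumption on the contact points matters, see Remark~\ref{rem:ell}. We do not claim that the powers of $s$ above are optimal, and we do not determine the size of $G_s(x,y)$ for points in different strata.

The upper bounds come from a reduction to one variable. Suppose that $B$ is the unit ball and that $x$ lies on a diameter joining two contact points. Then one can restrict to that line and divide by $(1-t^2)^m$. In general no such line exists. We replace it by a rational curve in $\C^n$ through $x$ which meets the complex sphere $z\cdot z=1$ only at contact points, and along which
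\begin{equation}\label{key}
2|\im z|\le|1-z\cdot z| ,
\end{equation}
exactly as on the complexified diameter. The curve is found by an electrostatic argument of the type introduced by Stieltjes \cite[Section 6.7]{Sz}. Its equilibrium conditions are a trigonometric variant of the scattering equations for null momenta in physics \cite{CHY}. Since the construction also works at complex points near $x$, plurisubharmonicity turns the upper bounds into the limits of Theorems~\ref{thm:off} and~\ref{thm:shape}.

Section~\ref{sec:not} fixes notation and collects facts on inscribed balls. In Section~\ref{sec:curves} we build the curves and the resulting interpolation formula. Theorem~\ref{thm:diag} is proved in Section~\ref{sec:diag}, and Theorems~\ref{thm:off} and~\ref{thm:shape} in Section~\ref{sec:prof}. The appendix contains a standard estimate for plurisubharmonic functions.

\section{Notation and preliminaries}\label{sec:not}

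\subsection{The energy}

The Fourier transform is unitary. Unless stated otherwise, $C$ denotes a positive constant depending only on $n$. All three theorems are invariant under dilations, so from now on
\[
|\Omega|=1 .
\]
In particular, inscribed balls have radius at most $C$. We write
\[
\kappa:=\frac n2+4,\qquad \cN_s(u):=\Big(\frac{e}{2s}\Big)^{s}[u]_s ,
\]
and we always assume $s\ge\kappa$. For $u\in H^s_0(\Omega)$ we have $|\hat u|^2\le(2\pi)^{-n}\|u\|_{L^2}^2$. Hence the unit ball carries at most half of $\int|\hat u|^2$, and
\begin{equation}\label{poincare}
\|u\|_{L^2}^2\le2[u]_s^2 .
\end{equation}

\subsection{Functions supported in balls}

Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ with $\int_{S^{n-1}}Y^2=1$, and let $\nu=n/2+s+\ell$. By \cite[Chapter IV]{SW}, the function $f=Y(x)(1-|x|^2)^s_+$ has Fourier transform
\[
\hat f(\xi)=(-i)^\ell\,2^s\,\Gamma(s+1)\,Y(\xi)\,|\xi|^{-\nu}J_\nu(|\xi|).
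\]
Since $\int_0^\infty J_\nu(t)^2t^{-1}dt=1/(2\nu)$, Stirling's formula gives
\begin{equation}\label{ballfunction}
[f]_s^2=\frac{4^s\,\Gamma(s+1)^2}{2\nu}\le C\Big(\frac{2s}{e}\Big)^{2s},\qquad
\|f\|_{L^2}^2=\frac{\Gamma(\frac n2+\ell)\,\Gamma(2s+1)}{2\,\Gamma(2s+1+\frac n2+\ell)}\ge\frac{s^{-n/2-\ell}}{C(n,\ell)}.
\end{equation}
Shrinking the support by a dilation and mollifying shows that $f\in H^s_0(B_1(0))$. Taking $\ell=0$ and rescaling, we find that for every ball $B=B_R(c)\subset\Omega$,
\begin{equation}\label{test}
(\rho_B)_+^s\in H^s_0(\Omega),\qquad \cN_s\big((\rho_B)_+^s\big)\le CR^{n/2}\le C .
\end{equation}

\subsection{Inscribed balls}

The next fact is part of the theory of Kulkarni and Pinkall \cite{KP}. We include its short proof.

\begin{lemma}\label{lem:KP}
For every $x\in\Omega$ there is a ball $B\subset\Omega$ with $\rho(x)=\rho_B(x)$ and $x\in S_B$.
\end{lemma}

\begin{proof}
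The balls competing for $\rho(x)$ have bounded centres and radii, and $R\ge\rho_B(x)$. So the supremum is attained. The claim is invariant under similarities, and we may take an optimal ball to be $B_1(0)$. Let $\Sigma=\partial B_1(0)\setminus\Omega$ and $b=2x/(1+|x|^2)$.

Suppose that $b\notin\conv\Sigma$. Then there is an affine function $\ell(y)=\alpha+v\cdot y$ with $\ell<0$ on $\Sigma$ and $\ell(b)>0$. Put
\[
g(y):=\alpha(1+|y|^2)+2v\cdot y .
\]
For small $t>0$, the set $B^t=\{1-|y|^2+tg(y)>0\}$ is a ball, and completing the square gives
\[
\rho_{B^t}(y)=\frac{1-|y|^2+tg(y)}{\sqrt{1+t^2(|v|^2-\alpha^2)}} .
\]
Since $g=2\ell$ on $\Sigma$, we have $g<0$ on an open neighbourhood $O$ of $\Sigma$. Hence $B^t$ misses $O\setminus\Omega$. The rest of $\R^n\setminus\Omega$ has positive distance from $B_1(0)$, so $B^t\subset\Omega$ for small $t$. But $g(x)=(1+|x|^2)\ell(b)>0$, so $\rho_{B^t}(x)>1-|x|^2$ for small $t$. This contradicts optimality.
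\end{proof}

Since $|\Omega|<\infty$, the centres of the inscribed balls of radius at least $r/2$ form a bounded set. Hence the inradius is attained. Moreover $\rho\le r$, and the formula $\rho_B(x)=R-|x-c|^2/R$ shows that
\begin{equation}\label{incentre}
\rho(x_j)\to r\quad\Longrightarrow\quad\text{a subsequence of $(x_j)$ converges to a point $c$ with }B_r(c)\subset\Omega .
\end{equation}

\subsection{The complex hyperboloid}\label{sec:hyp}

The dot product is extended bilinearly to $\C^n$. Accordingly, $\rho_B(z)=(R^2-(z-c)\cdot(z-c))/R$ is a holomorphic polynomial. For $X=(X_0,X')$ and $Y=(Y_0,Y')$ in $\C\times\C^n$, let $\langle X,Y\rangle=X_0Y_0-X'\cdot Y'$. The map
\[
Q(z):=\frac{(1+z\cdot z,\ 2z)}{1-z\cdot z}
\]
is a bijection from $\{z\cdot z\ne1\}$ onto $\{\langle X,X\rangle=1,\ X_0\neq-1\}$. If $X=Q(z)$, then
\begin{equation}\label{inverse}
z=\frac{X'}{1+X_0},\qquad 1-z\cdot z=\frac{2}{1+X_0}.
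\end{equation}
From $2\langle\re X,\re X\rangle=1+\langle X,\overline X\rangle$ we also get
\begin{equation}\label{causal}
|1-z\cdot z|^2\,\langle\re X,\re X\rangle=1+|z\cdot z|^2-2|z|^2=|1-z\cdot z|^2-4|\im z|^2 .
\end{equation}

Let $\Sigma\subset S^{n-1}$ be compact. We call $z_0\in\C^n$ \emph{admissible for $\Sigma$} if $z_0\cdot z_0\ne1$ and
\begin{equation}\label{admissible}
\re Q(z_0)=M(1,b)\quad\text{with }M>0,\ b\in B_1(0)\cap\conv\Sigma,\qquad \frac1{2M}\le|1-z_0\cdot z_0|\le2 .
\end{equation}
For $B=B_R(c)\subset\Omega$, let $V_B$ be the set of points $c+Rz_0$ with $z_0$ admissible for $((\partial B\setminus\Omega)-c)/R$. If $z_0=x$ is real and $|x|<1$, then $b=2x/(1+|x|^2)$ and $M(1-|x|^2)=1+|x|^2$. So the last two inequalities in \eqref{admissible} are strict at such points. Consequently,
\begin{equation}\label{VB}
V_B\text{ contains $S_B$, and it contains a neighbourhood in $\C^n$ of the interior of $S_B$.}
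\end{equation}

\section{Explicit constructions}\label{sec:curves}

In this section $z_0$ is admissible for $\Sigma$, and $\tau:=|1-z_0\cdot z_0|$. By Carath\'eodory's theorem,
\[
Q(z_0)=i\eta+\sum_{j=1}^N\mu_jp_j,\qquad p_j=(1,a_j),\qquad \mu_j>0,\qquad\sum_{j=1}^N\mu_j=M,
\]
where $\eta\in\R^{1+n}$, the points $a_j\in\Sigma$ are distinct, and $2\le N\le n+1$.

\begin{lemma}\label{lem:curve}
There are distinct points $w_1,\dots,w_N$ on the unit circle such that
\[
X(w):=i\eta+\sum_{j=1}^N\mu_jh_j(w)\,p_j,\qquad h_j(w):=\frac{w_j+w}{w_j-w},
\]
satisfies $\langle X,X\rangle\equiv1$. The rational functions $F:=(1+X_0)/2$ and $z:=X'/(2F)$ then satisfy $z(0)=z_0$, $z(w_j)=a_j$ and $|F(0)|=1/\tau$. Wherever $F$ is finite and nonzero,
\begin{equation}\label{curvebound}
2\,|F(w)|\,|\im z(w)|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_{jl}=\mu_j\mu_l(1-a_j\cdot a_l)$ and $\beta_j=\mu_j\langle p_j,\eta\rangle$. Then $\gamma_{jl}>0$ for $j\ne l$. Taking the imaginary part of $\langle Q(z_0),Q(z_0)\rangle=1$ gives $\sum_j\beta_j=0$. Therefore
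\[
E(t):=\sum_j\beta_jt_j+2\sum_{j<l}\gamma_{jl}\log\sin\frac{t_l-t_j}{2},\qquad t_1<\dots<t_N<t_1+2\pi,
\]
is unchanged by a common shift of the $t_j$. On the bounded slice $t_1=0$ it tends to $-\infty$ at the boundary. So it has a maximum point, at which
\begin{equation}\label{stieltjes}
\beta_j+\sum_{l\ne j}\gamma_{jl}\cot\frac{t_j-t_l}{2}=0,\qquad j=1,\dots,N .
\end{equation}

Take $w_j=e^{it_j}$. Since $\langle p_j,p_j\rangle=0$, the rational function $\langle X,X\rangle$ has at most a simple pole at $w_j$. Its singular part there is that of $h_j$ multiplied by
\[
2\mu_j\Big\langle p_j,\ i\eta+\sum_{l\ne j}\mu_lh_l(w_j)\,p_l\Big\rangle .
\]
As $h_l(w_j)=i\cot\frac{t_j-t_l}2$, this factor vanishes by \eqref{stieltjes}. Thus $\langle X,X\rangle$ has no poles. It is bounded at infinity, so it equals its value at $w=0$, which is $1$.

The values of $z$ and $F$ at $0$ follow from $X(0)=Q(z_0)$ and \eqref{inverse}. Comparing the poles of $X'$ and $X_0$ gives $z(w_j)=a_j$. Finally, the numbers $\re h_j(w)=(1-|w|^2)/|w_j-w|^2$ all have the same sign, so
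\[
\langle\re X,\re X\rangle=\sum_{j\ne l}\gamma_{jl}\re h_j\re h_l\ge0 .
\]
By \eqref{causal}, the curve satisfies \eqref{key}. This is \eqref{curvebound}, because $1-z\cdot z=1/F$.
\end{proof}

We now use the curve to approximate evaluation at $z_0$ by derivatives at the points $a_j$.

\begin{proposition}\label{prop:interp}
For every integer $m\ge1$ there are polynomials $P_1,\dots,P_N$ such that, for all $\xi\in\R^n$,
\[
\Big|\mathbf 1_{\{\xi\cdot\im z_0\ge-m-2\}}\,e^{i\xi\cdot z_0}-\sum_{j=1}^NP_j(\xi)\,e^{i\xi\cdot a_j}\Big|
\le C\,(1+\tau|\xi|)^2\Big(\frac{e\,\tau|\xi|}{2m}\Big)^{m}.
\]
\end{proposition}

\begin{proof}
Fix $\xi$ and let $q(w)=\xi\cdot z(w)$, a rational function of degree at most $N$. Define
\[
A(w):=\frac1M\sum_{j=1}^N\frac{\mu_jw_j}{w_j-w}=1+\frac{F(w)-F(0)}{M},\qquad
\omega:=e^{iq(w)}\Big(\frac{F(w)}{F(0)}\Big)^mA(w)\,\frac{dw}{w}.
\]
Since $A(\infty)=0$, the only poles of $e^{-iq}\omega$ on the Riemann sphere are $0,w_1,\dots,w_N$. The map $z$ is holomorphic at all of them. The residue of $\omega$ at $0$ is $e^{i\xi\cdot z_0}$. Expanding $e^{i\xi\cdot(z(w)-a_j)}$ in a power series shows that the residue at $w_j$ has the form $-P_j(\xi)e^{i\xi\cdot a_j}$ with a polynomial $P_j$. This defines $P_j$.

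If $q$ is constant, then it equals the real number $\xi\cdot a_1$. The indicator is then $1$, and the expression to be estimated is the sum of all residues of a rational form, hence zero. So assume that $q$ is not constant.

\smallskip
\emph{The contour.} Choose $T\in(m+3,m+4)$ if $\xi\cdot\im z_0\ge-m-2$, and $T\in(m,m+1)$ otherwise. We do this so that the line $\{\im\zeta=-T\}$ contains no critical value of $q$. In both cases
\begin{equation}\label{gap}
|\im q(0)+T|\ge1 .
\end{equation}
Let $D$ be the preimage under $q$, in the Riemann sphere, of the half-plane $\{\im\zeta>-T\}$. It contains every $w_j$, and it contains $0$ exactly when $\xi\cdot\im z_0\ge-m-2$. Its boundary $\Gamma$ consists of finitely many analytic arcs, which meet only at poles of $q$.

On $D$ we have $|e^{iq}|\le e^T$. So $\omega$ is bounded in $D$ near the poles of $q$, in local coordinates. We remove small discs around these poles, apply the residue theorem, and let the discs shrink. The expression to be estimated is then $\frac1{2\pi i}\int_\Gamma\omega$.

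Apart from finitely many points, on $\Gamma$ we have $|\im z|\ge T/|\xi|$. By \eqref{curvebound}, this gives $|F|\le|\xi|/(2m)$. Hence
\begin{equation}\label{onGamma}
\Big|e^{iq}\Big(\frac{F}{F(0)}\Big)^m\Big|\le e^{4}\Big(\frac{e\,\tau|\xi|}{2m}\Big)^m
\quad\text{and}\quad|A|\le3+\tau|\xi|\qquad\text{on }\Gamma,
\end{equation}
where the second bound uses $1/M\le2\tau$. It remains to prove that
\begin{equation}\label{length}
\int_\Gamma|A(w)|\,\frac{|dw|}{|w|}\le C(1+\tau|\xi|)^2 .
\end{equation}

\emph{Distance from the origin.} For $|w|\le1/2$ we have $\re h_j\ge1/3$, so $|F|\ge\re F\ge M/6$. By \eqref{curvebound}, $|\im z|\le3/M\le6\tau$ there. Thus $\im q$ is harmonic and bounded by $6\tau|\xi|$ in this disc, and its gradient is at most $C\tau|\xi|$ for $|w|\le1/4$. Together with \eqref{gap}, this yields
\begin{equation}\label{origin}
\frac1{|w|}\le C(1+\tau|\xi|)\qquad\text{on }\Gamma .
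\end{equation}

\emph{Length.} Write $q=q_1/q_2$ with polynomials of degree at most $N$. The finite part of $\Gamma$ lies in the zero set of the nonzero real polynomial $\im(q_1\overline{q_2})+T|q_2|^2$, whose degree is at most $2N$. So almost every line meets $\Gamma$ in at most $2N$ points. By Crofton's formula, $\Gamma\cap\{|w|\le2\}$ has length at most $4\pi N$. By \eqref{onGamma} and \eqref{origin}, this part of $\Gamma$ contributes at most $C(1+\tau|\xi|)^2$ to \eqref{length}.

For $|w|\ge2$ we have $|A|\le2/|w|$. So the remaining part contributes at most twice the length of its image under $w\mapsto1/w$. The same argument, applied to $q(1/w)$, bounds this length by $\pi N$. This proves \eqref{length}.
\end{proof}

\section{The diagonal of the Green function}\label{sec:diag}

From now on $m:=\lfloor s-n/2-3\rfloor$, so that $m\ge1$ and $s-\kappa<m\le s-\kappa+1$. For $u\in H^s_0(\Omega)$ and $z\in\C^n$, set
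\[
u^\flat(z):=(2\pi)^{-n/2}\int_{\{\xi\cdot\im z\ge-m-2\}}\hat u(\xi)\,e^{i\xi\cdot z}\,d\xi .
\]
The integral converges because $\hat u\in L^1(\R^n)$. On $\R^n$ we have $u^\flat=u$.

\begin{proposition}\label{prop:point}
Let $B\subset\Omega$ be a ball. Then, for all $u\in H^s_0(\Omega)$ and $z\in V_B$,
\[
|u^\flat(z)|\le C\,s^{\kappa}\,|\rho_B(z)|^{s-\kappa}\,\cN_s(u).
\]
\end{proposition}

\begin{proof}
By density we may assume that $u\in C^\infty_c(\Omega)$. Let $B=B_R(c)$ and $z=c+Rz_0$. Put $t=|\rho_B(z)|=R\tau$, and note that $t\le2R\le C$.

Apply Proposition~\ref{prop:interp} at the frequency $R\xi$, multiply by $\hat u(\xi)e^{i\xi\cdot c}$, and integrate. Each term containing $P_j$ becomes a combination of derivatives of $u$ at the point $c+Ra_j\notin\Omega$, so it vanishes. Hence
\[
|u^\flat(z)|\le C\Big(\frac{e\,t}{2m}\Big)^m\int_{\R^n}|\xi|^m(1+|\xi|)^2|\hat u(\xi)|\,d\xi .
\]
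The last integral is at most $C[u]_s$ by the Cauchy--Schwarz inequality. Here we use \eqref{poincare} for $|\xi|\le1$, and $2(m+2-s)\le-n-2$ for $|\xi|\ge1$. Finally, $t^m\le Ct^{s-\kappa}$, and $(s/m)^m\le e^{s-m}$ gives
\[
\Big(\frac e{2m}\Big)^m\le\Big(\frac e{2s}\Big)^s(2s)^{s-m}\le\Big(\frac e{2s}\Big)^s(2s)^{\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Given $x\in\Omega$, let $B$ be the ball from Lemma~\ref{lem:KP}. By \eqref{VB} and Proposition~\ref{prop:point},
\begin{equation}\label{realpoint}
|u(x)|\le C\,s^\kappa\,\rho(x)^{s-\kappa}\,\cN_s(u)\qquad\text{for all }u\in H^s_0(\Omega).
\end{equation}
In view of \eqref{extremal} and $2\kappa=n+8$, this is the upper bound in \eqref{twosided}. The lower bound follows by testing \eqref{extremal} with $(\rho_B)^s_+$ and using \eqref{test}. The uniform expansion follows on taking $2s$-th roots, since $\sup_{0<t\le r}|t^{1-\kappa/s}-t|=O(1/s)$.
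\end{proof}

\begin{remark}\label{rem:rho}
The identity $\rho=\rho_B$ on $S_B$ also follows from these estimates. Given $x\in S_B$ and another ball $B'\subset\Omega$ containing $x$, apply Proposition~\ref{prop:point} to $(\rho_{B'})_+^s$, take $s$-th roots, and let $s\to\infty$. The result is $\rho_{B'}(x)\le\rho_B(x)$.
\end{remark}

\section{Limit profiles}\label{sec:prof}

Both remaining theorems rest on the following rigidity statement. If a family of functions saturates \eqref{realpoint} at one interior point of a stratum, then it does so throughout that stratum.

\begin{theorem}\label{thm:prop}
Let $B\subset\Omega$ be a ball whose stratum has nonempty interior $P$. Let $u_s\in H^s_0(\Omega)$ and $x_s\to x_*\in P$ satisfy
\[
\limsup_{s\to\infty}\cN_s(u_s)^{1/s}\le1,\qquad\liminf_{s\to\infty}|u_s(x_s)|^{1/s}\ge\rho_B(x_*).
\]
Then $|u_s|^{1/s}\to\rho_B$ in measure on $P$.
\end{theorem}

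\begin{proof}
By \eqref{stratum}, $P$ is homeomorphic to an open convex set. So it suffices to prove convergence on every compact connected set $K\subset P$ that contains a neighbourhood of $x_*$.

Let $a=\frac12\min_K\rho_B>0$, and fix $L\ge1$ with $2/L<a$. By \eqref{VB}, $K$ has an open neighbourhood $W\subset V_B$ in $\C^n$ on which $|\rho_B|\ge a$ and $|\im z|\le1/(2L)$. Consider the entire functions
\[
U_s(z):=(2\pi)^{-n/2}\int_{|\xi|\le Ls}\hat u_s(\xi)\,e^{i\xi\cdot z}\,d\xi .
\]
If $z\in W$, $|\xi|\le Ls$ and $s$ is large, then $\xi\cdot\im z\ge-s/2\ge-m-2$. Therefore, on $W$,
\begin{equation}\label{tail}
|U_s-u_s^\flat|\le Ce^{m+2}\int_{|\xi|>Ls}|\hat u_s|\,d\xi\le Ce^{s}(Ls)^{n/2-s}[u_s]_s=C(Ls)^{n/2}\Big(\frac2L\Big)^s\cN_s(u_s)\le a^s
\end{equation}
for large $s$.

Since $\rho_B$ is holomorphic and has no zeros in $W$, the functions
\[
\phi_s:=\frac1s\log|U_s|-\log|\rho_B|
\]
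are plurisubharmonic in $W$. Proposition~\ref{prop:point} and \eqref{tail} give numbers $\varepsilon_s\to0$ with $\phi_s\le\varepsilon_s$ in $W$. The assumption at $x_s$, together with \eqref{tail} and $\rho_B(x_*)\ge2a$, gives $\phi_s(x_s)\to0$.

Lemma~\ref{lem:psh}, applied to $\phi_s-\varepsilon_s$, now shows that $\phi_s\to0$ in $L^1(K)$. Hence $|U_s|^{1/s}\to\rho_B$ in measure on $K$. On $K$ we have $|u_s-U_s|\le a^s$ and $\rho_B\ge2a$, so the same holds for $u_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Let $u_s=G_s(x,\cdot)/\cN_s(G_s(x,\cdot))$. Since $[G_s(x,\cdot)]_s^2=G_s(x,x)$, we have
\[
\Big(\frac{2s}{e}\Big)^{2s}G_s(x,y)=u_s(x)\,u_s(y),\qquad y\in\Omega .
\]
By Theorem~\ref{thm:diag} and Remark~\ref{rem:rho}, $u_s(x)^{1/s}\to\rho_B(x)$. The claim follows from Theorem~\ref{thm:prop} with $x_s=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
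In this proof $C$ may depend on $\Omega$ and $k$. Let $B\subset\Omega$ be a ball of radius $r$.

Take one function as in \eqref{ballfunction} for each degree $\ell=0,\dots,k-1$, and transplant these functions to $B$. They are orthogonal both in $L^2$ and for the energy. By the min-max principle, $[\varphi_s]_s^2\le s^C(2s/(er))^{2s}$, that is,
\begin{equation}\label{eig}
\cN_s(r^s\varphi_s)\le s^C .
\end{equation}

For the torsion function, put $\tilde v_s=v_s/\cN_s(v_s)$ and $I_s=\int_\Omega\tilde v_s$. The weak formulation gives $\int_\Omega v_s=[v_s]_s^2$ and $[v_s]_s=\sup_u\int_\Omega u/[u]_s$. Hence
\[
\Big(\frac{2s}e\Big)^{2s}v_s=I_s\,\tilde v_s,\qquad I_s=\sup_{u\in H^s_0(\Omega)\setminus\{0\}}\frac{1}{\cN_s(u)}\int_\Omega u .
\]
We bound $I_s$ from below by choosing $u=(\rho_B)_+^s$, and from above by \eqref{realpoint}. This gives
\begin{equation}\label{tor}
s^{-C}r^s\le I_s\le s^Cr^s .
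\end{equation}
The inequality in \textit{i)} follows by applying \eqref{realpoint} to $r^s\varphi_s$ and $\tilde v_s$. The exponential smallness follows from \eqref{incentre}.

For \textit{ii)}, let $u_s$ be either $r^s\varphi_s$ or $\tilde v_s$. In both cases $\limsup\cN_s(u_s)^{1/s}\le1$. Since $|\Omega|=1$, the normalization of $\varphi_s$ or the bound \eqref{tor} provides $x_s\in\Omega$ with $|u_s(x_s)|\ge s^{-C}r^s$. Then \eqref{realpoint} forces $\rho(x_s)\to r$. By \eqref{incentre} and the uniqueness of $B$, we get $x_s\to c$. By assumption $c$ is an interior point of $S_B$, and $\rho_B(c)=r$. So Theorem~\ref{thm:prop} gives $|u_s|^{1/s}\to\rho_B$ in measure on the interior of $S_B$. Since $I_s^{1/s}\to r$ and $\rho_B/r=1-|x-c|^2/r^2$, both claims follow.
\end{proof}

\begin{remark}[Ellipsoids]\label{rem:ell}
Let $\Omega=\{\sum_jx_j^2/\alpha_j^2<1\}$ with $\alpha_1\ge\dots\ge\alpha_{n-1}>\alpha_n=r$. The largest inscribed ball is unique, but it has only two contact points, and its stratum is the shortest axis. By \cite[Theorem 1.1]{AJS2}, $v_s$ is a positive multiple of $(1-\sum_jx_j^2/\alpha_j^2)^s_+$. Hence $(v_s/\max v_s)^{1/s}=1-\sum_jx_j^2/\alpha_j^2$ in $\Omega$ for every $s$. This agrees with $1-|x|^2/r^2$ on the stratum and nowhere else. So, without the assumption on the contact points in Theorem~\ref{thm:shape}, the profile near the centre need not be that of the inscribed ball.
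\end{remark}

\appendix

\section{Plurisubharmonic functions on real sets}

\begin{lemma}\label{lem:psh}
Let $K\subset\R^n$ be compact and connected, and let $W\subset\C^n$ be an open neighbourhood of $K$. There is $C=C(K,W)$ such that
\[
\int_K|\phi(x)|\,dx\le C\,|\phi(x_0)|
\]
for every $x_0\in K$ and every plurisubharmonic function $\phi\le0$ in $W$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ such that $W$ contains every closed polydisc of radius $3\epsilon$ centred on $K$. The constants below may depend on $\epsilon$.

First let $\psi\le0$ be subharmonic near the closed disc of radius $2\epsilon$ about $0\in\C$. Consider the upper half of this disc and the arc $\{\epsilon e^{it}:\pi/4\le t\le3\pi/4\}$. Seen from any point of the arc, the harmonic measure of the half-disc has a density on $[-\epsilon,\epsilon]$ that is bounded below by a positive constant. Hence $\int_{-\epsilon}^\epsilon|\psi|\le C|\psi(\zeta)|$ for every $\zeta$ on the arc. The sub-mean value inequality on the circle of radius $\epsilon$ then gives $\int_{-\epsilon}^\epsilon|\psi|\le C|\psi(0)|$.

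Applying this in one variable after another, we obtain
\[
\int_{x+[-\epsilon,\epsilon]^n}|\phi|\le C\,|\phi(x)|
\]
for every $x\in K+[-\epsilon,\epsilon]^n$. Cover $K$ by finitely many open cubes of side $\epsilon/2$ centred on $K$. If two of them, $I$ and $I'$, meet or coincide, the last inequality gives $\int_{I'}|\phi|\le C\inf_I|\phi|$. Since $K$ is connected, every cube is joined to one containing $x_0$ by a chain of such pairs. Iterating along the chains and summing over the cubes proves the lemma.
\end{proof}

\end{document}
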